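\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Cb}{C_{\mathrm{b}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ext}{ext}
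\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The weighted parabolic trace theorem]{A direct proof of the weighted parabolic trace theorem on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; Secondary: 35K20, 46E40}
\keywords{Boundary traces, power weights, mixed norms, Triebel--Lizorkin spaces, rough domains}

\begin{abstract}
We give a short proof of the theorem of Denk and Roodenburg that identifies the higher-order boundary traces of intersections of weighted, vector-valued Sobolev spaces on bounded $C^{r,\kappa}$-domains. The trace and its right inverse are built from telescoping series on a graph domain. These series are estimated with the Poincar\'e inequality and the maximal inequality in the time variable. No anisotropic function spaces, interpolation theory or pullback to the half-space are needed. The argument applies to every Banach space, and also to the weight exponents that were previously excluded.
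\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To solve a parabolic equation with maximal regularity and non-zero boundary data, one has to know which functions are boundary values of elements of the solution space. The model case is the heat equation on a smooth bounded domain $\OO\subseteq\RR^d$, with solutions in
\[
W^{1,q}(\RR_+;L^p(\OO))\cap L^q(\RR_+;W^{2,p}(\OO)),\qquad p,q\in(1,\infty).
\]
Here the admissible Dirichlet data form the space
\[
F^{1-\frac1{2p}}_{q,p}(\RR_+;L^p(\pa\OO))\cap L^q(\RR_+;B^{2-\frac1p}_{p,p}(\pa\OO)),
\]
see \cite{DHP07,JS08,We05}. The weights $w_\gamma^{\pa\OO}:=\dist(\cdot,\pa\OO)^\gamma$ make room for rougher data and rougher boundaries. Weighted trace theorems can be found in \cite{Ki07} for the stationary case and in \cite{KKW21,Li20,LV20} for the parabolic case.

Denk and Roodenburg \cite[Theorem 5.3]{DR25} proved a trace theorem that combines mixed norms, weights, traces of any order and domains of low regularity. They applied it to the heat equation in \cite{DR25} and to a damped plate equation in \cite{DR26}. The purpose of this paper is to give a simpler proof of their theorem, in the following slightly more general form. We write $v_\mu(t):=|t|^\mu$ and
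\begin{equation}\label{eq:deftr}
\Tr_j^{\pa\OO}u:=\sum_{|\alpha|=j}c_\alpha\,\bm n^\alpha\,(\pa^\alpha u)|_{\pa\OO},
\qquad
\overline{\Tr}{}_m^{\pa\OO}:=(\Tr_0^{\pa\OO},\dots,\Tr_m^{\pa\OO}),
\end{equation}
where $\bm n$ is the inner unit normal and the $c_\alpha$ are fixed positive numbers. The choice $c_\alpha=1$ is the definition in \cite{DR25}, and $c_\alpha=j!/\alpha!$ gives the $j$-th derivative along the normal line.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$, $k,m\in\NN_0$, $k_1,\ell,r\in\NN_1$, $\kappa\in[0,1)$, $\mu\in(-1,q-1)$ and $\gamma>-1$. Assume that
\[
s:=k_1-\tfrac{\gamma+1}{p}\qquad\text{satisfies}\qquad m<s<r+\kappa.
\]
Let $X$ be a Banach space, let $\OO$ be a bounded $C^{r,\kappa}$-domain, and let $I=\RR$ or $I=(0,T)$ with $T\in(0,\infty]$. Then $\overline{\Tr}{}_m^{\pa\OO}$ is bounded from
\[
W^{\ell,q}(I,v_\mu;W^{k,p}(\OO,w^{\pa\OO}_{\gamma+kp};X))\cap L^q(I,v_\mu;W^{k+k_1,p}(\OO,w^{\pa\OO}_{\gamma+kp};X))
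\]
to
\[
\prod_{j=0}^m F^{\frac{\ell}{k_1}(s-j)}_{q,p}(I,v_\mu;L^p(\pa\OO;X))\cap L^q(I,v_\mu;B^{s-j}_{p,p}(\pa\OO;X)),
\]
and it has a bounded linear right inverse. In particular, it is surjective.
\end{theorem}

The hypotheses of \cite[Theorem 5.3]{DR25} amount to $m<s<r+\kappa\le k_1$, $s\notin\NN_1$ and the UMD property of $X$. They imply $\gamma>-1$, so Theorem \ref{thm:main} contains that result.

The proof in \cite{DR25} starts from the trace theory of weighted anisotropic mixed-norm Triebel--Lizorkin spaces \cite{JS08,Li20} and an intersection representation of these spaces. Weights outside the Muckenhoupt range are reached by a mixed-derivative embedding and complex interpolation of weighted Sobolev spaces \cite{LV20,Ro25}. The passage to domains uses the Dahlberg--Kenig--Stein pullback \cite{LLRV25} and a special extension of the normal field \cite{Ki07}. None of these results is used below. Apart from the standard facts collected in Section \ref{sec:spaces}, the deepest of which is the weighted Fefferman--Stein inequality on the line, our proof is self-contained. It rests on two constructions on a domain $\{x_1>h(\tx)\}$.
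\begin{enumerate}[(i)]
\item \emph{The trace.} Let $A_nu$ be an average of $u$ taken at depth about $2^{-n}$. The Poincar\'e inequality bounds the boundary values of $A_nu-A_{n-1}u$ in terms of $u$ on a single dyadic strip. The weight is essentially constant on that strip, so it does not matter whether it is a Muckenhoupt weight.
\item \emph{The extension.} Let $h_n$ and $P_ng$ be smoothed versions, at the scale $2^{-n}$, of the boundary and of the datum. We take the differences of the smooth functions $(x_1-h_n)^jP_ng/j!$, cut off the $n$-th difference at distance about $2^{-n}$ from the boundary, and sum. The roughness of $h$ contributes a geometric series, which converges because $s<r+\kappa$.
\end{enumerate}

The ingredients have a long history. The averages in (i) are a discrete form of the integral representations over cones from \cite{BIN78}; see \cite{Ry99} for such discrete formulas and \cite{We05} for a real-variable treatment of mixed-norm traces. Extending a function by smoothing it at the scale of the distance to the boundary goes back to Gagliardo \cite{Ga57} and, with weights, to Uspenskii, see \cite{MR15}. Dyadic series of this kind on the half-space appear in \cite{JS08,Li20,DR25}. The functions $x_1-h_n$ are a discrete substitute for the regularised distance \cite{Lie85,Ki07}, and we split their products with $P_ng$ as in Bony's paraproduct \cite{Bo81}. Lemma \ref{lem:sum}(i) is essentially one half of the description of Triebel--Lizorkin spaces by $\ell^q$-interpolation \cite{Ku15,LL24}. Using that description for the extension in time was suggested in \cite[Remark 4.5]{DR25}. Finally, the triangular recursion in Section \ref{sec:loc} is classical, and a matrix form of it occurs in the proof of \cite[Proposition 5.4]{DR25}. Our contribution is to combine these ideas directly on the rough domain.

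\subsection*{Outline}
Section \ref{sec:spaces} contains the definitions and the standard tools. Section \ref{sec:dyadic} proves two lemmas on dyadic series in the trace spaces. The two constructions are carried out in Section \ref{sec:special}, and Theorem \ref{thm:main} is deduced from them in Section \ref{sec:loc}.

\subsection*{Notation}
The parameters of Theorem \ref{thm:main} are fixed throughout. We put
\[
K:=k+k_1,\qquad \lambda:=r+\kappa,\qquad b:=k_1/\ell,\qquad \theta:=K-s.
\]
Then $m<s<\min\{k_1,\lambda\}$, $m\le r$, $\theta>0$ and $\gamma+kp=\theta p-1$. Points of $\RR^d$ are written as $x=(x_1,\tx)$, and $Y:=L^p(\RR^{d-1};X)$. If $d=1$, all $X$-valued function spaces on $\RR^{d-1}$ are read as $X$. Multi-indices always refer to spatial derivatives. The constants in $\lesssim$ and $\eqsim$ may depend on the fixed data and on the order of the derivatives involved. They do not depend on the functions being estimated, on their arguments, or on the dyadic indices $l$ and $n$.

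\section{Weighted function spaces}\label{sec:spaces}

Until the last step of Section \ref{sec:loc} the time interval is $\RR$, and $v$ is any weight in the Muckenhoupt class $A_q(\RR)$. This includes $v=v_\mu$. Let $\cA:=L^q(\RR,v;\ell^p(\NN_0))$.

\subsection{Besov and Triebel--Lizorkin spaces}
On $\RR$ and on $\RR^{d-1}$ fix a radial Schwartz function $\varphi$ with $0\le\widehat\varphi\le1$, $\widehat\varphi=1$ on $\{|\xi|\le1\}$ and $\widehat\varphi=0$ on $\{|\xi|\ge3/2\}$. Let $S_l$ be the Fourier multiplier with symbol $\widehat\varphi(2^{-l}\cdot)$. Put $\Delta_0:=S_0$ and $\Delta_l:=S_l-S_{l-1}$, so that $\Delta_l=S_{l+1}\Delta_l$. Where needed, a superscript $t$ or $x$ indicates the variable. For a Banach space $Z$, the spaces $F^\tau_{q,p}(\RR,v;Z)$ and $B^\sigma_{p,p}(\RR^{d-1};X)$ consist of the tempered distributions with finite norm
\[
\|g\|_{F^\tau_{q,p}}:=\big\|(2^{l\tau}\|\Delta_lg\|_Z)_{l\ge0}\big\|_{\cA},
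\qquad
\|g\|_{B^\sigma_{p,p}}:=\big\|(2^{l\sigma}\|\Delta_lg\|_Y)_{l\ge0}\big\|_{\ell^p},
\]
respectively. The space $F^\tau_{q,p}(I,v;Z)$ consists of the restrictions to $I$, with the quotient norm.

For every $i\in\NN_1$ there are Schwartz functions $\psi_\alpha$ with integral zero such that
\begin{equation}\label{eq:LP}
\Delta_lf=2^{-li}\sum_{|\alpha|=i}\int\psi_\alpha(z)\,(\pa^\alpha f)(\cdot-2^{-l}z)\dd z,\qquad l\ge1,
\end{equation}
and likewise in the time variable. Indeed, take $\widehat{\psi_\alpha}(\xi)=(\widehat\varphi(\xi)-\widehat\varphi(2\xi))(-\mathrm i\xi)^\alpha/\sum_{|\beta|=i}\xi^{2\beta}$.

We use the following standard tools.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:max} \emph{Maximal inequalities.} Let $M$ be the Hardy--Littlewood maximal operator on $\RR$. For a Schwartz function $\psi$ one has $\int|\psi(z)a(t-\varepsilon z)|\dd z\le C_\psi Ma(t)$ for all $\varepsilon>0$ \cite[Theorem 2.1.10]{Gr14}. Moreover, $\|(Ma_n)\|_{\cA}\lesssim\|(a_n)\|_{\cA}$ \cite{AJ80}.
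\item\label{T:schur} \emph{Schur's test.} For $c,\varepsilon>0$, the matrix $(2^{-\varepsilon|l-cn|})_{l,n\ge0}$ and its transpose are bounded on $\ell^p$, since the row and column sums are bounded.
\item\label{T:poin} \emph{The Poincar\'e inequality.} Let $Q\subseteq\RR^d$ be bounded, open and convex. For $F\in W^{i,p}(Q;X)$ there is a polynomial $P$ of degree less than $i$ (with $P=0$ if $i=0$) such that $\|F-P\|_{L^p(Q;X)}\lesssim\sum_{|\beta|=i}\|\pa^\beta F\|_{L^p(Q;X)}$. The usual proof, by integration along segments and iteration, works for any $X$.
\item\label{T:mult} \emph{H\"older multipliers.} If $i\in\NN_0$ and $0<\sigma<i+\kappa$, then multiplication by a function in $\Cb^{i,\kappa}(\RR^{d-1})$ is bounded on $B^\sigma_{p,p}(\RR^{d-1};X)$, see for instance \cite[Proposition 5.4]{MV15}.
\end{enumerate}
Here $\Cb^{i,\kappa}$ is the space of $C^i$-functions whose derivatives up to order $i$ are bounded and, if $\kappa>0$, uniformly $\kappa$-H\"older continuous.

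\subsection{Domains and traces}
A \emph{special domain} is a set which, in suitable Cartesian coordinates, has the form $\Omega=\{x_1>h(\tx)\}$ with a compactly supported real function $h\in\Cb^{r,\kappa}(\RR^{d-1})$. We write
\[
\iota(\tx):=(h(\tx),\tx),\qquad \delta(x):=x_1-h(\tx).
\]
Since $h$ is Lipschitz, $\delta\eqsim\dist(\cdot,\pa\Omega)$ on $\Omega$.

That $\OO$ is a bounded $C^{r,\kappa}$-domain means that $\pa\OO$ is covered by balls $V_1,\dots,V_N$ such that $\OO\cap V_\nu=\Omega_\nu\cap V_\nu$ for special domains $\Omega_\nu$. Fix $\eta_\nu,\zeta_\nu\in\Cc^\infty(V_\nu)$ with $\sum_\nu\eta_\nu=1$ on $\pa\OO$ and $\zeta_\nu=1$ near $\supp\eta_\nu$. For $\sigma>0$, the space $B^\sigma_{p,p}(\pa\OO;X)$ consists of all $g\in L^p(\pa\OO;X)$ with
\[
\|g\|_{B^\sigma_{p,p}(\pa\OO;X)}:=\sum_{\nu=1}^N\|\Pi_\nu g\|_{B^\sigma_{p,p}(\RR^{d-1};X)}<\infty,
\qquad \Pi_\nu g:=(\eta_\nu g)\circ\iota_\nu.
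\]
This is the definition in \cite{DR25}, because the pullbacks used there parametrise the boundary by the maps $\iota_\nu$.

For $D\in\{\Omega,\OO\}$, $w:=\dist(\cdot,\pa D)^{\theta p-1}$ and $\Gamma\in\{\RR^{d-1},\pa\OO\}$, set
\begin{align*}
\UU(D)&:=W^{\ell,q}(\RR,v;W^{k,p}(D,w;X))\cap L^q(\RR,v;W^{K,p}(D,w;X)),\\
\GG^\sigma(\Gamma)&:=F^{\sigma/b}_{q,p}(\RR,v;L^p(\Gamma;X))\cap L^q(\RR,v;B^\sigma_{p,p}(\Gamma;X)).
\end{align*}
In the weighted Sobolev spaces, all derivatives carry the same weight. The distances to $\pa\OO$ and to $\pa\Omega_\nu$ are comparable on $\OO\cap\supp\zeta_\nu$. Hence multiplication by $\zeta_\nu$ is bounded from $\UU(\OO)$ to $\UU(\Omega_\nu)$, and from $\UU(\Omega_\nu)$ to $\UU(\OO)$.

Boundary values are understood in the sense of the classical $W^{1,1}$-trace. On a special domain, smooth functions are dense in $W^{1,1}(\Omega;X)$ by translation and mollification, and they satisfy $\|f\circ\iota\|_{L^1}\le\|\pa_1f\|_{L^1(\Omega;X)}$. With a partition of unity this gives a continuous operator
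\[
\Tr\colon W^{1,1}_{\loc}(\overline D;X)\to L^1_{\loc}(\pa D;X),
\]
where $\loc$ refers to bounded subsets of $D$ and $\pa D$. It commutes with smooth cut-offs, and it is the restriction for functions that are continuous on $\overline D$.

\begin{lemma}\label{lem:W11}
For $D\in\{\Omega,\OO\}$ we have $W^{K,p}(D,w;X)\hookrightarrow W^{m+1,1}_{\loc}(\overline D;X)$.
\end{lemma}

\begin{proof}
After a cut-off, we may assume that $D=\Omega$ and that $f$ is supported in a fixed ball. If $F\in W^{1,1}_{\loc}(\Omega;X)$ has bounded support, then $F(x)=-\int_0^\infty\pa_1F(x+ye_1)\dd y$ almost everywhere. By Fubini's theorem, $\int_\Omega\delta^i\|F\|\le\int_\Omega\delta^{i+1}\|\pa_1F\|$ for $i\in\NN_0$. For $|\alpha|\le m+1$, apply this $K-m-1$ times to get
\[
\int_\Omega\|\pa^\alpha f\|\le\int_\Omega\delta^{s-m-\frac1{p'}}\,\delta^{\theta-\frac1p}\|\pa_1^{K-m-1}\pa^\alpha f\|\lesssim\|f\|_{W^{K,p}(\Omega,w;X)}.
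\]
The last step is H\"older's inequality, which applies because $s>m$.
\end{proof}

For $u\in\UU(\OO)$ and $|\alpha|\le m$ we can therefore read $(\pa^\alpha u)|_{\pa\OO}$ in \eqref{eq:deftr} as $\Tr\pa^\alpha u(t)$, for almost every $t$. This is the pointwise expression whenever $u(t)\in C^m(\overline\OO;X)$. So the operator in Theorem \ref{thm:main} is the one that \cite{DR25} obtains by continuous extension.

\section{Dyadic series in the trace spaces}\label{sec:dyadic}

The first lemma gives conditions under which a series belongs to a Triebel--Lizorkin or Besov space. For $g\in C^r(\RR^{d-1};X)$ define the local H\"older norm at scale $2^{-n}$ by
\[
H_ng(\tx):=\big\|\xi\mapsto g(\tx+2^{-n}\xi)\big\|_{\Cb^{r,\kappa}(B;X)},
\]
where $B$ is the open unit ball of $\RR^{d-1}$.

\begin{lemma}\label{lem:sum}
\leavevmode
\begin{enumerate}[(i)]
\item Let $Z$ be a Banach space, $c>0$, $0<\tau<\ell$ and $(a_n)\in\cA$. Suppose that $g_n\in W^{\ell,q}(\RR,v;Z)$ satisfy
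\[
\|g_n(t)\|_Z+2^{-cn\ell}\|\pa_t^\ell g_n(t)\|_Z\le2^{-cn\tau}a_n(t),\qquad n\ge0.
\]
Then $\sum_ng_n$ converges in $L^q(\RR,v;Z)$, and $\|\sum_ng_n\|_{F^\tau_{q,p}(\RR,v;Z)}\lesssim\|(a_n)\|_{\cA}$.
\item Let $0<\sigma<\lambda$ and $(a_n)\in\ell^p$. Suppose that $g_n\in C^r(\RR^{d-1};X)$ satisfy
\[
\|H_ng_n\|_{L^p(\RR^{d-1})}\le2^{-n\sigma}a_n,\qquad n\ge0.
\]
Then $\sum_ng_n$ converges in $B^\sigma_{p,p}(\RR^{d-1};X)$, and $\|\sum_ng_n\|_{B^\sigma_{p,p}}\lesssim\|(a_n)\|_{\ell^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The series converges absolutely in $L^q(\RR,v;Z)$. We estimate $\Delta_lg_n$ by \ref{T:max}, directly if $l\le cn$ and after using \eqref{eq:LP} with $i=\ell$ if $l>cn$. This gives
\[
2^{l\tau}\|\Delta_lg_n(t)\|_Z\lesssim2^{\tau(l-cn)-\ell(l-cn)_+}Ma_n(t).
\]
Now sum over $n$ and apply \ref{T:schur} and \ref{T:max}.

(ii) For $|\alpha|=r$ and $y\in\RR^{d-1}\setminus\{0\}$ we have
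\[
\|\pa^\alpha g_n(\tx-y)-\pa^\alpha g_n(\tx)\|\le2^{n\lambda}|y|^\kappa\big(H_ng_n(\tx)+H_ng_n(\tx-y)\big).
\]
This is the H\"older condition if $\kappa>0$ and $|y|<2^{-n}$, and the triangle inequality otherwise. Since $\int\psi_\alpha=0$, formula \eqref{eq:LP} with $i=r$ yields $\|\Delta_lg_n\|_Y\lesssim2^{-\lambda(l-n)}\|H_ng_n\|_{L^p}$ for $l>n$. For $l\le n$ we use $\|\Delta_lg_n\|_Y\lesssim\|g_n\|_Y\le\|H_ng_n\|_{L^p}$. Thus
\[
2^{l\sigma}\|\Delta_lg_n\|_Y\lesssim2^{\sigma(l-n)-\lambda(l-n)_+}a_n.
\]
By \ref{T:schur}, the claimed estimate holds for every finite part of the series. This also gives convergence.
\end{proof}

The second lemma goes in the opposite direction. It decomposes a given function by means of the commuting smoothing operators
\[
P_n:=S^t_{\lfloor bn\rfloor}S^x_n\quad(n\ge0),\qquad P_{-1}:=0.
\]

\begin{lemma}\label{lem:dec}
Let $\sigma>0$ and $g\in\GG^\sigma(\RR^{d-1})$. Then $P_ng\to g$ in $L^q(\RR,v;Y)$. Moreover, there is $(a_n)\in\cA$ with $\|(a_n)\|_{\cA}\lesssim\|g\|_{\GG^\sigma}$ such that, for all $i,n\in\NN_0$ and all $\beta$,
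\begin{align}
\|\pa_t^i\pa^\beta P_ng(t)\|_Y&\lesssim2^{n(bi+|\beta|)}a_0(t),\label{eq:low}\\
\|\pa_t^i\pa^\beta(P_n-P_{n-1})g(t)\|_Y&\lesssim2^{n(bi+|\beta|-\sigma)}a_n(t).\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Put $\varepsilon_n(t):=2^{n\sigma}\|(g-P_ng)(t)\|_Y$. The identity
\[
g-P_ng=\sum_{l>bn}\Delta^t_lg+S^t_{\lfloor bn\rfloor}\sum_{l>n}\Delta^x_lg
\]
gives
\[
\varepsilon_n\lesssim\sum_{l>bn}2^{-(l-bn)\sigma/b}\,2^{l\sigma/b}\|\Delta_l^tg\|_Y
+M\Big(\sum_{l>n}2^{-(l-n)\sigma}\,2^{l\sigma}\|\Delta_l^xg\|_Y\Big).
\]
By \ref{T:max} and \ref{T:schur}, $\|(\varepsilon_n)\|_{\cA}\lesssim\|g\|_{\GG^\sigma}$. In particular, $P_ng\to g$.

For any $f\in L^q(\RR,v;Y)$, differentiating the kernel of $P_n$ shows that
\[
\|\pa_t^i\pa^\beta P_nf(t)\|_Y\lesssim2^{n(bi+|\beta|)}M(\|f\|_Y)(t).
\]
Since $P_n-P_{n-1}=P_n(1-P_{n-1})-P_{n-1}(1-P_n)$, both estimates hold with $a_0:=M(\|g\|_Y)$ and $a_n:=M\varepsilon_{n-1}+M\varepsilon_n$ for $n\ge1$. The bound for $(a_n)$ follows from \ref{T:max}.
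\end{proof}

\section{Traces on special domains}\label{sec:special}

Let $\Omega=\{x_1>h(\tx)\}$ be a special domain. The next proposition is the core of the proof. Note that $\nabla\delta=(1,-\nabla h)$ depends only on $\tx$.

\begin{proposition}\label{prop:special}
Let $j\in\{0,\dots,m\}$.
\begin{enumerate}[(i)]
\item For $|\alpha|=j$, the map $u\mapsto(\Tr\pa^\alpha u)\circ\iota$ is bounded from $\UU(\Omega)$ to $\GG^{s-j}(\RR^{d-1})$.
\item There is a bounded linear operator $E_j\colon\GG^{s-j}(\RR^{d-1})\to\UU(\Omega)$ such that
\begin{equation}\label{eq:jet}
(\Tr\pa^\alpha E_jg)\circ\iota=
\begin{cases}
0&\text{if }|\alpha|<j,\\
(\nabla\delta)^\alpha g&\text{if }|\alpha|=j.
\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The trace operator}

\begin{proof}[Proof of Proposition \ref{prop:special}(i)]
\textit{Step 1: interior averages.}
Let $L\ge1$ be a Lipschitz constant of $\iota$, and set $R:=4L(L+2)$. Define a cylinder and a family of strips by
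\[
Q:=\{z\in\RR^d:\tfrac R2<z_1<3R,\ |\widetilde z|<L+2\},
\qquad
\Sigma_n:=\{x\in\Omega:\tfrac R4<2^n\delta(x)<4R\}.
\]
Since $L|\widetilde z|<R/4$ on $Q$, we have $\pa\Omega+2^{-n}Q\subseteq\Sigma_n$. Every point lies in at most four of the strips, and $w\eqsim2^{-n(\theta p-1)}$ on $\Sigma_n$.

Choose $\phi\in\Cc^\infty(\{|z-Re_1|<1\})$ with $\int\phi P=P(0)$ for all polynomials $P$ of degree less than $K$. This is possible because the monomials are linearly independent on every ball. For $f\in L^1_{\loc}(\Omega;X)$ put
\[
A_nf(x):=\int\phi(z)f(x+2^{-n}z)\dd z,\qquad x\in\overline\Omega,\ n\ge0,
\]
and $A_{-1}f:=0$. These functions are smooth on $\overline\Omega$. The difference $A_nf-A_{n-1}f$ is given by the same integral with $\phi$ replaced by $\phi_n$, where
\[
\phi_0:=\phi,\qquad \phi_n:=\phi-2^{-d}\phi(\cdot/2)\quad(n\ge1).
\]
For $|\omega|\le L$, the function $\phi_n(\cdot-\omega)$ is supported in $Q$. For $n\ge1$, it annihilates all polynomials of degree less than $K$, and so do its derivatives.

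Fix $|\alpha|=j$ and define
\[
T_nf:=\big(\pa^\alpha(A_nf-A_{n-1}f)\big)\circ\iota.
\]
If $f\in W^{K,p}(\Omega,w;X)$, then $A_nf\to f$ in $W^{m+1,1}_{\loc}(\overline\Omega;X)$ by Lemma \ref{lem:W11} and the continuity of translations. Therefore
\begin{equation}\label{eq:trseries}
(\Tr\pa^\alpha f)\circ\iota=\sum_{n\ge0}T_nf\qquad\text{in }L^1_{\loc}(\RR^{d-1};X).
\end{equation}

\textit{Step 2: the estimate on one strip.}
We claim that for $0\le i\le K$ and $f\in W^{i,p}(\Omega,w;X)$,
\begin{equation}\label{eq:strip}
\|H_n(T_nf)\|_{L^p(\RR^{d-1})}\lesssim2^{n(j-i+\theta)}\|f\|_{W^{i,p}(\Sigma_n,w;X)}.
\end{equation}
Fix $\tx$ and $n$, and rescale by setting
\[
F(z):=f(\iota(\tx)+2^{-n}z),\qquad \omega(\xi):=2^n\big(\iota(\tx+2^{-n}\xi)-\iota(\tx)\big).
\]
Then $|\omega|\le L$ on $B$ and $\nabla\omega(\xi)=(\nabla\iota)(\tx+2^{-n}\xi)$. So $\omega$ is bounded in $\Cb^{r,\kappa}(B;\RR^d)$, uniformly in $\tx$ and $n$. For $\xi\in B$ we have
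\[
T_nf(\tx+2^{-n}\xi)=(-2^n)^j\int_Q(\pa^\alpha\phi_n)(z-\omega(\xi))\,\big(F(z)-P(z)\big)\dd z,
\]
where $P=0$ if $n=0$, and $P$ is the polynomial from \ref{T:poin} if $n\ge1$. By the chain rule, the kernel is uniformly bounded in $\Cb^{r,\kappa}(B)$ as a function of $\xi$. Hence
\[
H_n(T_nf)(\tx)\lesssim2^{nj}\|F-P\|_{L^p(Q;X)}
\lesssim2^{n(j-i)}\sum_{|\beta|\le i}\big\|(\pa^\beta f)(\iota(\tx)+2^{-n}\cdot)\big\|_{L^p(Q;X)}.
\]
A point $y$ belongs to $\iota(\tx)+2^{-n}Q$ only if $y\in\Sigma_n$ and $|\tx-\widetilde y|<(L+2)2^{-n}$. Thus, for every measurable $G\ge0$,
\[
\int_{\RR^{d-1}}\int_QG(\iota(\tx)+2^{-n}z)\dd z\dd\tx
\lesssim2^n\int_{\Sigma_n}G\eqsim2^{n\theta p}\int_{\Sigma_n}G\,w.
\]
Taking $G=\|\pa^\beta f\|^p$ proves \eqref{eq:strip}.

\textit{Step 3: summation.}
Let $u\in\UU(\Omega)$, and put $g_n(t):=T_nu(t)$ and
\[
a_n(t):=\|u(t)\|_{W^{K,p}(\Sigma_n,w;X)}+\|\pa_t^\ell u(t)\|_{W^{k,p}(\Sigma_n,w;X)}.
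\]
The bounded overlap of the strips gives $\|(a_n)\|_{\cA}\lesssim\|u\|_{\UU(\Omega)}$. By \eqref{eq:strip}, $T_n$ is bounded from $W^{k,p}(\Omega,w;X)$ to $Y$. So $g_n\in W^{\ell,q}(\RR,v;Y)$ and $\pa_t^\ell g_n=T_n\pa_t^\ell u$. Apply \eqref{eq:strip} to $u(t)$ with $i=K$, and to $\pa_t^\ell u(t)$ with $i=k$. The result is
\[
\|H_n(g_n(t))\|_{L^p}+2^{-nk_1}\|\pa_t^\ell g_n(t)\|_Y\lesssim2^{-n(s-j)}a_n(t).
\]
Since $0<s-j<\min\{k_1,\lambda\}$, we may use Lemma \ref{lem:sum}(i) with $c=b$ and $\tau=(s-j)/b$, and Lemma \ref{lem:sum}(ii) with $\sigma=s-j$ for almost every $t$. Together they give $\|\sum_ng_n\|_{\GG^{s-j}}\lesssim\|(a_n)\|_{\cA}$. In view of \eqref{eq:trseries}, this is the assertion.
\end{proof}

\subsection{The extension operator}

\begin{proof}[Proof of Proposition \ref{prop:special}(ii)]
\textit{Step 1: smoothing the boundary.}
Let $h_n:=S_nh$ and $\rho_n(x):=x_1-h_n(\tx)$. Formula \eqref{eq:LP} with $i=r$ and $\int\psi_\alpha=0$ give $\|\Delta_nh\|_\infty\lesssim2^{-n\lambda}$. Using also $\Delta_n=S_{n+1}\Delta_n$ and $\nabla h_n=S_n\nabla h$, we find
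\begin{equation}\label{eq:h}
\|h-h_n\|_\infty\le C_02^{-n\lambda},\qquad
\|\pa^\beta\Delta_nh\|_\infty\lesssim2^{n(|\beta|-\lambda)},\qquad
\|\pa^\beta\nabla h_n\|_\infty\lesssim2^{n|\beta|}
\end{equation}
for some constant $C_0$. Moreover, $\nabla\rho_n\to\nabla\delta$ uniformly, since $\nabla h$ is uniformly continuous.

Fix $\chi\in\Cc^\infty(\RR)$ with $\chi=1$ on $[-C_0-1,C_0+1]$, and let $\chi_n:=\chi(2^n\rho_n)$. As $\lambda\ge1$, the function $\chi_n$ equals $1$ near $\pa\Omega$ and is supported in $\{|\delta|\le C_12^{-n}\}$ for some constant $C_1$. By \eqref{eq:h}, for all $\beta\in\NN_0^d$,
\begin{equation}\label{eq:rho}
|\pa^\beta\rho_n|\lesssim2^{n(|\beta|-1)}\quad\text{and}\quad|\pa^\beta\chi_n|\lesssim2^{n|\beta|}\qquad\text{on }\{|\delta|\le C_12^{-n}\}.
\end{equation}
The product rule now gives
\begin{equation}\label{eq:coeff}
|\pa^\beta(\chi_n\rho_n^j)|\lesssim2^{n(|\beta|-j)},\qquad
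\big|\pa^\beta\big(\chi_n(\rho_n^j-\rho_{n-1}^j)\big)\big|\lesssim2^{n(|\beta|-\lambda)},
\end{equation}
with $n\ge1$ in the second bound. That bound is trivial for $j=0$. For $j\ge1$ it follows from \eqref{eq:h}, \eqref{eq:rho} and the identity $\rho_n^j-\rho_{n-1}^j=-(\Delta_nh)\sum_{i=0}^{j-1}\rho_n^i\rho_{n-1}^{j-1-i}$.

\textit{Step 2: definition and boundedness.}
For $g\in\GG^{s-j}(\RR^{d-1})$ define
\begin{equation}\label{eq:E}
E_jg:=\sum_{n\ge0}\chi_n\,(U_n-U_{n-1}),\qquad U_n:=\frac{\rho_n^j}{j!}\,P_ng,\qquad U_{-1}:=0.
\end{equation}
Here $P_ng$ is regarded as a function of $(t,x)$ that does not depend on $x_1$. The $n$-th term $u_n$ of the series satisfies
\[
j!\,u_n=\chi_n\rho_n^j\,(P_n-P_{n-1})g+\chi_n(\rho_n^j-\rho_{n-1}^j)\,P_{n-1}g,
\]
where the second summand is absent for $n=0$. Let $(a_n)$ be given by Lemma \ref{lem:dec} with $\sigma=s-j$, and set
\[
a_n':=a_n+2^{-n(\lambda-s)}a_0.
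\]
Since $s<\lambda$, we have $\|(a_n')\|_{\cA}\lesssim\|g\|_{\GG^{s-j}}$.

Every derivative $\pa_t^i\pa^\beta$ that occurs in the norm of $\UU(\Omega)$ satisfies $bi+|\beta|\le K$. For such a derivative and $y>0$, the estimates \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:coeff} give
\[
\big\|(\pa_t^i\pa^\beta u_n)(t,\iota(\cdot)+ye_1)\big\|_Y\lesssim2^{n(bi+|\beta|-s)}a_n'(t)\le2^{n\theta}a_n'(t).
\]
The left-hand side vanishes for $y>C_12^{-n}$. The substitution $x=\iota(\tx)+ye_1$ preserves Lebesgue measure, and $w(x)\eqsim y^{\theta p-1}$. Splitting the $y$-integral into the intervals $(C_12^{-l-1},C_12^{-l}]$ and using \ref{T:schur}, we obtain for every finite set $\Lambda\subseteq\NN_0$
\[
\Big\|\sum_{n\in\Lambda}\pa_t^i\pa^\beta u_n(t)\Big\|^p_{L^p(\Omega,w;X)}
\lesssim\sum_{l\ge0}\Big(\sum_{n\in\Lambda,\,n\le l}2^{-(l-n)\theta}a_n'(t)\Big)^p
\lesssim\sum_{n\in\Lambda}a_n'(t)^p.
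\]
Take $p$-th roots and then norms in $L^q(\RR,v)$. By dominated convergence the series \eqref{eq:E} converges in $\UU(\Omega)$, and $\|E_jg\|_{\UU(\Omega)}\lesssim\|g\|_{\GG^{s-j}}$.

\textit{Step 3: the boundary values.}
Let $|\alpha|\le j$. Near $\pa\Omega$, the sum $u_0+\dots+u_n$ telescopes to $U_n$. By part (i) of the proposition,
\[
(\Tr\pa^\alpha E_jg)\circ\iota=\lim_{n\to\infty}(\pa^\alpha U_n)\circ\iota\qquad\text{in }L^q(\RR,v;Y).
\]
The function $j!\,\pa^\alpha U_n$ is a sum of terms
\[
(\pa^{\beta_1}\rho_n)\cdots(\pa^{\beta_j}\rho_n)\,\pa^{\beta_0}P_ng,\qquad\beta_0+\dots+\beta_j=\alpha,
\]
one for each way of distributing the $|\alpha|$ derivatives over the $j+1$ factors.

Suppose that one of $\beta_1,\dots,\beta_j$ is zero. Then $j\ge1$, and so $\lambda>s>1$. On $\pa\Omega$, the undifferentiated factor $\rho_n$ equals $h-h_n$ and is bounded by $C_02^{-n\lambda}$. Estimate the other factors by \eqref{eq:rho} and \eqref{eq:low}. On the boundary, the $Y$-norm of the term is then at most a constant times $2^{-n(\lambda-1)}2^{n(|\alpha|-j)}a_0(t)$, which tends to zero in $L^q(\RR,v)$.

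In every other term, each factor $\rho_n$ is differentiated. This forces $|\alpha|=j$, $\beta_0=0$ and $|\beta_1|=\dots=|\beta_j|=1$. For $|\alpha|=j$ there are $j!$ such terms. Each equals $(\nabla\rho_n)^\alpha P_ng$, which converges to $(\nabla\delta)^\alpha g$ in $L^q(\RR,v;Y)$. This proves \eqref{eq:jet}.
\end{proof}

\section{Localisation to bounded domains and time intervals}\label{sec:loc}

We apply Proposition \ref{prop:special} to each $\Omega_\nu$ and denote the resulting extension operators by $E_{j,\nu}$. The proposition remains true when $\pa^\alpha$ and $\nabla$ refer to the original coordinates of $\RR^d$. Indeed, part (i) covers all derivatives of order $j$, and \eqref{eq:jet} says that on the boundary the tensor of these derivatives is $(\nabla\delta)^{\otimes j}g$, while all lower derivatives vanish. Put
\[
\bm N_\nu:=(\nabla\delta_\nu)\circ\iota_\nu\in\Cb^{r-1,\kappa}(\RR^{d-1};\RR^d).
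\]
Then $|\bm N_\nu|\ge1$, and $\bm n\circ\iota_\nu=\bm N_\nu/|\bm N_\nu|$ on $\iota_\nu^{-1}(V_\nu)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: the trace operator for $I=\RR$.}
The maps $\Pi_\nu$ are bounded from $L^p(\pa\OO;X)$ to $Y$, the maps $\Pi_\nu'f:=\zeta_\nu\cdot(f\circ\iota_\nu^{-1})$ are bounded in the opposite direction, and $\sum_\nu\Pi_\nu'\Pi_\nu$ is the identity. All these maps commute with $\Delta_l^t$. Together with the definition of $B^\sigma_{p,p}(\pa\OO;X)$, this gives
\begin{equation}\label{eq:charts}
\|g\|_{\GG^\sigma(\pa\OO)}\eqsim\sum_{\nu=1}^N\|\Pi_\nu g\|_{\GG^\sigma(\RR^{d-1})}.
\end{equation}
Let $j\le m$. Multiplication by a function in $\Cb^{r-j,\kappa}(\RR^{d-1})$ is bounded on $Y$ and, by \ref{T:mult}, on $B^{s-j}_{p,p}(\RR^{d-1};X)$. Hence it is bounded on $\GG^{s-j}(\RR^{d-1})$. For $u\in\UU(\OO)$ we have
\[
\Pi_\nu\Tr_j^{\pa\OO}u=\sum_{|\alpha|=j}c_\alpha\,(\eta_\nu\circ\iota_\nu)\frac{\bm N_\nu^\alpha}{|\bm N_\nu|^j}\;\big(\Tr\pa^\alpha(\zeta_\nu u)\big)\circ\iota_\nu.
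\]
The coefficients belong to $\Cb^{r-j,\kappa}$; note that $\bm N_\nu$ does not occur if $j=0$. By Proposition \ref{prop:special}(i) and \eqref{eq:charts}, $\Tr_j^{\pa\OO}\colon\UU(\OO)\to\GG^{s-j}(\pa\OO)$ is bounded.

\textit{Step 2: the right inverse for $I=\RR$.}
The function
\[
f_{j,\nu}:=|\bm N_\nu|^{-j}\sum_{|\alpha|=j}c_\alpha\bm N_\nu^{2\alpha}
\]
belongs to $\Cb^{r-j,\kappa}$ and has a positive lower bound, so its reciprocal belongs to $\Cb^{r-j,\kappa}$ too. Therefore
\[
R_jg:=\sum_{\nu=1}^N\zeta_\nu\,E_{j,\nu}\big(f_{j,\nu}^{-1}\,\Pi_\nu g\big)
\]
defines a bounded operator from $\GG^{s-j}(\pa\OO)$ to $\UU(\OO)$. Consider the trace of a derivative of $R_jg$ of order at most $j$. By \eqref{eq:jet}, the terms in which $\zeta_\nu$ is differentiated vanish, and we get
\begin{equation}\label{eq:triang}
\Tr_i^{\pa\OO}R_jg=0\quad(i<j),\qquad \Tr_j^{\pa\OO}R_jg=\sum_{\nu=1}^N\zeta_\nu\eta_\nu g=g.
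\end{equation}
Given $g_j\in\GG^{s-j}(\pa\OO)$ for $0\le j\le m$, define
\[
u^{(-1)}:=0,\qquad u^{(j)}:=u^{(j-1)}+R_j\big(g_j-\Tr_j^{\pa\OO}u^{(j-1)}\big).
\]
By \eqref{eq:triang} and induction, $\Tr_i^{\pa\OO}u^{(j)}=g_i$ for $i\le j$. So $\ext(g_0,\dots,g_m):=u^{(m)}$ is a linear right inverse, and it is bounded by Step 1.

\textit{Step 3: the case $I=(0,T)$.}
Now $v=v_\mu$, and we use the classical higher-order reflection. If $T<\infty$, let $J:=(-T/2,3T/2)$ and choose $\vartheta\in\Cc^\infty(J)$ with $\vartheta=1$ on $I$. If $T=\infty$, let $J:=\RR$ and $\vartheta:=1$. Let $d_1,\dots,d_\ell$ solve the Vandermonde system $\sum_{\nu=1}^\ell d_\nu(-1/\nu)^i=1$, $0\le i<\ell$. For $t\in J$ define
\[
\cE f(t):=\vartheta(t)\sum_{\nu=1}^\ell d_\nu f(\pi_\nu(t)),\qquad
\pi_\nu(t):=\begin{cases}
-t/\nu&\text{if }t<0,\\
t&\text{if }t\in I,\\
T-(t-T)/\nu&\text{if }t>T,
\end{cases}
\]
and set $\cE f:=0$ outside $J$. Then $\cE f=f$ on $I$.

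Let $Z$ be any Banach space. Since $v_\mu\circ\pi_\nu\eqsim v_\mu$ on $J$, composition with $\pi_\nu$ is bounded from $L^q(I,v_\mu;Z)$ to $L^q(J,v_\mu;Z)$. Since $\mu<q-1$, every $f\in W^{\ell,q}(I,v_\mu;Z)$ is of class $W^{\ell,1}$ up to the finite endpoints of $I$. By the choice of the $d_\nu$, the derivatives of $\cE f$ of order less than $\ell$ have no jumps there. Hence
\begin{equation}\label{eq:refl}
\|\pa_t^i\cE f\|_Z\lesssim\mathbf 1_J\sum_{\nu=1}^\ell\sum_{i'\le i}\|(\pa_t^{i'}f)\circ\pi_\nu\|_Z,\qquad0\le i\le\ell.
\end{equation}
So $\cE$ is a bounded extension operator for $L^q(I,v_\mu;Z)$ and for $W^{\ell,q}(I,v_\mu;Z)$.

It is also one for $F^\tau_{q,p}(I,v_\mu;Z)$ if $0<\tau<\ell$. To see this, let $g=G|_I$ with $G\in F^\tau_{q,p}(\RR,v_\mu;Z)$. The series $G=\sum_n\Delta_nG$ converges in $L^q(\RR,v_\mu;Z)$, so $\cE g=\sum_ng_n$ with $g_n:=\cE((\Delta_nG)|_I)$. Put $\varepsilon_n:=2^{n\tau}M(\|\Delta_nG\|_Z)$. From $\Delta_n=S_{n+1}\Delta_n$ and \ref{T:max} we get
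\[
\|\pa_t^i\Delta_nG\|_Z\lesssim2^{n(i-\tau)}\varepsilon_n,\qquad\|(\varepsilon_n)\|_{\cA}\lesssim\|G\|_{F^\tau_{q,p}}.
\]
By \eqref{eq:refl}, Lemma \ref{lem:sum}(i) applies with $c=1$ and $a_n:=C\,\mathbf 1_J\sum_\nu\varepsilon_n\circ\pi_\nu$. The bound for composition with $\pi_\nu$, used for $\ell^p$-valued functions, gives $\|(a_n)\|_{\cA}\lesssim\|(\varepsilon_n)\|_{\cA}$. Thus $\|\cE g\|_{F^\tau_{q,p}}\lesssim\|G\|_{F^\tau_{q,p}}$, and we take the infimum over $G$.

Consequently, $\cE$ maps both spaces in Theorem \ref{thm:main} boundedly into their counterparts on $\RR$. The trace acts at each time separately, so $\overline{\Tr}{}_m^{\pa\OO}u=(\overline{\Tr}{}_m^{\pa\OO}\cE u)|_I$. This operator is bounded by Step 1, and $g\mapsto(\ext\cE g)|_I$ is a bounded linear right inverse by Step 2.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(i)]
\item The formula for the right inverse does not involve $k$, $p$, $q$, $\gamma$ or $\mu$. So one operator serves for all admissible values of these parameters.
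\item With a single chart and no cut-offs, the proof applies to special domains. For the half-space, $r$ can be taken arbitrarily large, and we recover \cite[Theorem 4.1]{DR25}.
\item For $I=\RR$, the proof allows any temporal weight $v\in A_q(\RR)$, as does the one in \cite{DR25}.
\end{enumerate}
\end{remark}

\end{document}
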